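\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dgpr}{d_{\mathrm{GPr}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Factorization of metric measure spaces]{An elementary proof of
unique factorization for metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two metric measure spaces can be combined by adding their metrics and
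multiplying their probability measures on the Cartesian product. Evans
and Molchanov proved that, for this operation, every metric measure
space is a finite or countable combination of irreducible spaces, and
that the factors are unique up to order. We give a short proof of their
theorem. The projections of a space onto its factors commute and form a
compact family. Maximizing an explicit additive functional over this
family splits off finitely many irreducible factors and bounds what is
left over. Neither Delphic semigroups nor infinitely divisible
distributions are used. Cancellation and the absence of nontrivial
infinitely divisible spaces, which were steps in the original proof,
become corollaries.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:introduction}

Sabidussi \cite{Sab60} showed that a finite connected graph factors in
just one way into graphs that are indecomposable for the Cartesian
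product. Path distances add under this product, so the corresponding
operation on metric spaces $(Y,r_Y)$ and $(Z,r_Z)$ equips $Y\times Z$
with
\[
(r_Y\oplus r_Z)((y,z),(y',z')):=r_Y(y,y')+r_Z(z,z').
\]
Tardif \cite{Tar92} proved that finite factorizations into irreducibles
remain unique in this generality, although they need not exist.

A parallel theory, in which the squares of the distances add, goes back
to de Rham \cite{dR52} and was extended to finite-dimensional geodesic
spaces in \cite{FL08}. Lytchak \cite{Lyt26} recently obtained a unique
countable decomposition of this kind for every proper metric space. For
cancellation and uniqueness of roots in $\ell^p$-products of compact
spaces, see also Ishiki \cite{Ish26}.

Our subject is the version of the problem in which the spaces carry
measures. A \emph{metric measure space} $\cX=(X,r_X,\mu_X)$ consists of a
complete separable metric space and a fully supported Borel probability
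measure on it. An \emph{isomorphism} is a measure-preserving surjective
isometry, and $\bM$ is the set of isomorphism classes. Equations between
spaces are understood in $\bM$. Put
\[
\cY\boxplus\cZ:=(Y\times Z,\,r_Y\oplus r_Z,\,\mu_Y\otimes\mu_Z).
\]
The one-point space $\cE$, which we call \emph{trivial}, is neutral for
$\boxplus$. An infinite sum $\bigboxplus_k\cX_k$ means the limit of the
partial sums in the Gromov--Prohorov metric of \cite{GPW09}. Write
$\cY\le\cX$ if $\cX=\cY\boxplus\cZ$ for some $\cZ$. A nontrivial $\cX$ is
\emph{irreducible} if $\cY\le\cX$ holds only for $\cY=\cE$ and $\cY=\cX$.

Evans and Molchanov \cite[Theorem~5.5]{EM17} proved that every nontrivial
element of $\bM$ is a finite or countable sum of irreducible elements,
that the summands are unique up to order, and that each has finite
multiplicity. For existence, they use a compactness criterion in $\bM$
and Laplace transforms of random distance matrices to bring
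$(\bM,\boxplus)$ under the Delphic theory of Kendall and Davidson
\cite{Ken68,Dav69}. They rule out infinitely divisible elements by an
argument with L\'evy measures and Vershik's characterization of distance
matrices. For uniqueness, they combine cancellation with Tardif's common
refinement of two factorizations.

We prove the same theorem without these tools, by working with the
projections of one fixed space onto its factors. The main step is the
identity
\[
r_X(o,x)=\sum_P r_X(o,Px),\qquad x\in X,
\]
where $o$ is a base point and $P$ runs over the projections onto
irreducible factors. It says at once that such factors exist and that
they exhaust the space. It comes from a single maximization and the
inequality $-\log u\ge 1-u$. Apart from textbook analysis and measure
theory, we quote only two basic properties of the Gromov--Prohorov
metric, which serve to interpret infinite sums.

Several of the ideas are borrowed. Commutation of projections is a form
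of Tardif's refinement theorem. We prove it by the standard reasoning
about gated sets \cite{DS87,Tar92}, and its linear prototype is due to
Cunningham \cite{Cun60}. The closest work in method is \cite{Lyt26}, which
also uses projections through a base point, and our passage from
commutation to uniqueness is that of
\cite[Lemma~2.1 and Corollary~2.2]{Lyt26}. Existence is obtained there by
showing that the Boolean algebra of projections is atomic for proper
spaces without line factors. That result does not cover the present one:
our spaces need not be proper, and a factorization of the metric need not
factor the measure. The use of logarithms of Laplace transforms as
additive functionals comes from \cite{EM17}, and the maximization imitates
a familiar proof of the Hahn decomposition. What we believe to be new is
the way the measure yields compactness in Lemma~\ref{L:compact} and the
variational proof of Proposition~\ref{P:sum}.

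Section~\ref{S:projections} shows that projections commute and form a
compact family. The identity above is established in
Section~\ref{S:irreducible}, and the factorization theorem and its
consequences follow in Section~\ref{S:arithmetic}. What we need about
Gromov--Prohorov limits is collected in Section~\ref{S:metric}, which
does not depend on the other sections.

\section{Algebraic and topological properties of projections}
\label{S:projections}

Fix a metric measure space $\cX=(X,r,\mu)$ and a point $o\in X$. Let
$\xi$ be a random point with distribution $\mu$, and let $B(x,\epsilon)$
denote an open ball. We write $I$ for the identity map of $X$ and $O$ for
the constant map with value $o$.

\begin{definition}
A map $P:X\to X$ is a \emph{projection}, with \emph{complement}
$\bar P:X\to X$, if
\begin{itemize}
\item[(P1)] $r(x,y)=r(Px,Py)+r(\bar Px,\bar Py)$ for all $x,y\in X$;
\item[(P2)] $PP=P$, $\bar P\bar P=\bar P$ and $P\bar P=\bar PP=O$;
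\item[(P3)] $P\xi$ and $\bar P\xi$ are independent.
\end{itemize}
\end{definition}

The conditions are symmetric in $P$ and $\bar P$. A projection is
$1$-Lipschitz and fixes $o$. Its range is its set of fixed points and so
is closed. Hence $P\cX:=(PX,r,\mu\circ P^{-1})$ is a metric measure
space. For $w\in PX$, (P1) and (P2) give
$r(x,w)=r(Px,w)+r(\bar Px,o)$. Comparing this with the case $w=Px$, we
find
\begin{equation}
\label{E:gate}
r(x,Px)=r(o,\bar Px),\qquad
r(x,w)=r(x,Px)+r(Px,w)\quad(w\in PX).
\end{equation}
In particular, $\bar P$ is determined by $P$, being the nearest-point map
onto $\bar PX=P^{-1}\{o\}$.

A \emph{decomposition} of $\cX$ is an identification of $\cX$, by an
isomorphism, with a finite sum $\bigboxplus_j\cX_j$. Given one, and a set
$J$ of indices, let $P_J$ keep the coordinates in $J$ and replace the
others by those of $o$. Clearly $P_J$ is a projection with complement
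$P_{J^c}$, and $P_J\cX=\bigboxplus_{j\in J}\cX_j$. We call the maps
$P_{\{j\}}$ the \emph{coordinate projections}. Every projection arises in
this way.

\begin{lemma}
\label{L:split}
If $P$ is a projection, then $x\mapsto(Px,\bar Px)$ is a decomposition
$\cX=P\cX\boxplus\bar P\cX$ with coordinate projections $P$ and $\bar P$.
\end{lemma}

\begin{proof}
The map preserves distances by (P1) and sends $\mu$ to the product
measure by (P3). Its image is complete, hence closed, and has full
measure. The product measure has full support, so the map is onto. The
coordinate projections are identified by (P2).
\end{proof}

\begin{lemma}
\label{L:commute}
Any two projections $P$ and $Q$ commute. Moreover, $Q$ and $\bar Q$
restrict to complementary projections of $P\cX$.
\end{lemma}

\begin{proof}
Let $y\in PX$ and $z:=Qy$. Applying \eqref{E:gate} once for $Q$ and then
twice for $P$ gives
\[
\begin{split}
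r(y,o)=r(y,z)+r(z,o)
&=2r(z,Pz)+r(Pz,y)+r(Pz,o)\\
&\ge 2r(z,Pz)+r(y,o).
\end{split}
\]
Thus $z\in PX$. So $Q$ maps $PX$ into itself, and likewise $P$ maps $QX$
into itself. For any $x\in X$, both $u:=QPx$ and $v:=PQx$ therefore lie
in $PX\cap QX$. By \eqref{E:gate} again,
\[
r(x,v)=r(x,Px)+r(Px,u)+r(u,v)\ge r(x,u)+r(u,v).
\]
By symmetry $r(x,u)\ge r(x,v)+r(u,v)$, and so $u=v$.

The restrictions of $Q$ and $\bar Q$ to $PX$ inherit (P1) and (P2). They
satisfy (P3) because $Q(P\xi)=P(Q\xi)$ and $\bar Q(P\xi)=P(\bar Q\xi)$
are independent.
\end{proof}

\begin{lemma}
\label{L:compact}
Every sequence of projections has a subsequence that converges pointwise
to a projection.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $\epsilon>0$. For any projection $P$,
\[
r(Px,\xi)=r(Px,P\xi)+r(o,\bar P\xi).
\]
The two summands are independent, and they are at most $r(x,\xi)$ and
$r(o,\xi)$, respectively. Hence
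\begin{equation}
\label{E:balls}
\mu(B(Px,2\epsilon))\ge
c(x,\epsilon):=\mu(B(x,\epsilon))\,\mu(B(o,\epsilon))>0.
\end{equation}
So at most $1/c(x,\epsilon)$ points of the form $Px$ can be at mutual
distances $4\epsilon$ or more. The set of all such points is thus totally
bounded, and its closure is compact.

Projections are $1$-Lipschitz and $X$ is separable. By the
Arzel\`a--Ascoli diagonal argument, any sequence of pairs
$(P_n,\bar P_n)$ has a pointwise convergent subsequence. Condition (P1)
passes to the limit. So does (P2), since composition of $1$-Lipschitz
maps respects pointwise limits, and so does (P3), since almost sure
limits preserve independence.
\end{proof}

\section{Irreducible factors}
\label{S:irreducible}

As in \cite{EM17}, put
\[
D(\cY):=-\log\int_{Y^2}e^{-r_Y(y,y')}\,\mu_Y(dy)\,\mu_Y(dy').
\]
This quantity is finite, is additive under $\boxplus$, and is strictly
positive unless $\cY=\cE$. In particular, $\cY=\cY\boxplus\cZ$ forces
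$\cZ=\cE$. A nontrivial space is therefore irreducible exactly when it is
not a sum of two nontrivial spaces.

Let $\Pi$ be the set of projections $P$ of $\cX$ for which $P\cX$ is
irreducible.

\begin{lemma}
\label{L:atoms}
\begin{itemize}
\item[a)] If $P\in\Pi$ and $Q$ is a projection, then $QP=O$ or $QP=P$.
If also $Q\in\Pi$ and $Q\ne P$, then $QP=O$.
\item[b)] For distinct $P_1,\dots,P_n\in\Pi$ there is a decomposition
\[
\cX=P_1\cX\boxplus\cdots\boxplus P_n\cX\boxplus R\cX
\]
with coordinate projections $P_1,\dots,P_n$ and some $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemmas~\ref{L:split} and~\ref{L:commute}, $Q$ and $\bar Q$
decompose the irreducible space $P\cX$. Hence $QP=O$ or $\bar QP=O$, and
the latter means $QP=P$ by \eqref{E:gate}. If $P,Q\in\Pi$ and $QP\ne O$,
then $P=QP=PQ=Q$.

(b) For $n=0$ take $R=I$. Suppose the claim holds for $n$, and let
$Q:=P_{n+1}$. By (a), $P_kQ=O$ for $k\le n$, so $QX\subseteq RX$ and
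$QR=RQ=Q$. Decomposing $R\cX$ by the restrictions of $Q$ and $\bar Q$
replaces the coordinate projection $R$ by the two projections $QR=Q$ and
$\bar QR$.
\end{proof}

So far $\Pi$ could be empty. The next result is the heart of the proof.

\begin{proposition}
\label{P:sum}
For every $x\in X$,
\[
r(o,x)=\sum_{P\in\Pi}r(o,Px).
\]
\end{proposition}

\begin{proof}
Every finite subsum is at most $r(o,x)$ by Lemma~\ref{L:atoms}(b). For
the opposite inequality, fix $t>0$ and define, for any projection $P$,
\[
\begin{split}
L(P)&:=t\,r(o,Px),\\
F(P)&:=-\log\bE\big[e^{-t\,r(o,P\xi)}\big]
       -\log\bE\big[e^{-t\,r(Px,P\xi)}\big].
\end{split}
\]
Both are finite and nonnegative, and $F(P)>0$ if $P\cX$ is nontrivial.
Both are additive: in any decomposition, the value at $P_J$ is the sum of
the values at $P_{\{j\}}$, $j\in J$, because distances add and the
coordinates of $\xi$ are independent.

The random variables $a:=t\,r(o,P\xi)$ and $b:=t\,r(Px,P\xi)$ satisfy
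$a+b\ge L(P)$. Using $-\log u\ge1-u$ and then
$(1-e^{-a})(1-e^{-b})\ge0$, we get
\begin{equation}
\label{E:key}
F(P)\ge\bE\big[2-e^{-a}-e^{-b}\big]
\ge\bE\big[1-e^{-a-b}\big]\ge1-e^{-L(P)}.
\end{equation}

The functional $L-2F$ is bounded above by $L(I)$. By bounded convergence
it is continuous along pointwise convergent sequences of projections.
Lemma~\ref{L:compact} therefore provides a projection $M$ that maximizes
it.

Suppose that $M\cX=\cX_1\boxplus\cdots\boxplus\cX_n$ with every $\cX_j$
nontrivial, where $n=0$ if $M\cX$ is trivial. Adjoining
$\cX_0:=\bar M\cX$ gives a decomposition of $\cX$ with coordinate
projections $P_0,\dots,P_n$, in which $M=P_{\{1,\dots,n\}}$. Neither
adding the index $0$ to $\{1,\dots,n\}$ nor deleting an index from it can
increase $L-2F$. Thus
\begin{equation}
\label{E:optimal}
L(P_0)\le2F(P_0),\qquad L(P_j)\ge2F(P_j)>0\quad(1\le j\le n).
\end{equation}
Since $u<2(1-e^{-u})$ for $0<u\le1$, it follows from \eqref{E:key} and
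\eqref{E:optimal} that $L(P_j)>1$ for $1\le j\le n$. Hence $n\le L(I)$,
and we may take $n$ to be as large as possible. Then
$\cX_1,\dots,\cX_n$ are irreducible, so $P_1,\dots,P_n$ are distinct
elements of $\Pi$. By the first inequality in \eqref{E:optimal},
\[
r(o,x)-\sum_{P\in\Pi}r(o,Px)
\le r(o,x)-\sum_{j=1}^n r(o,P_jx)
=\frac{L(P_0)}{t}\le\frac{2F(I)}{t}.
\]
Restricting the two expectations in $F(I)$ to the events
$\{\xi\in B(o,\epsilon)\}$ and $\{\xi\in B(x,\epsilon)\}$ shows that
$F(I)\le2t\epsilon-\log c(x,\epsilon)$, with $c(x,\epsilon)$ as in
\eqref{E:balls}. Let $t\to\infty$ and then $\epsilon\downarrow0$.
\end{proof}

\section{Arithmetic properties}
\label{S:arithmetic}

\begin{theorem}[Evans and Molchanov]
\label{T:main}
Every $\cX\in\bM\setminus\{\cE\}$ can be written as
$\cX=\bigboxplus_k\cX_k$ for a finite or infinite sequence $(\cX_k)$ of
irreducible elements. Any two such sequences are rearrangements of each
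other, and no element occurs in them infinitely often.

More precisely, for any base point $o$, these sequences are exactly those
of the form $(P_k\cX)$, where $(P_k)$ lists $\Pi$ without repetition.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:atoms}(b), $\sum_{P\in\Pi}D(P\cX)\le D(\cX)<\infty$. All
the terms are positive. Hence $\Pi$ is at most countable, and each
element of $\bM$ equals $P\cX$ for only finitely many $P\in\Pi$.

For existence, list $\Pi$ in any order as $P_1,P_2,\dots$. Let $S_n$ be
the projection that keeps the first $n$ coordinates of the decomposition
in Lemma~\ref{L:atoms}(b). Then $S_n\cX=\bigboxplus_{k=1}^nP_k\cX$ and
\[
r(x,S_nx)=r(o,x)-\sum_{k=1}^n r(o,P_kx),\qquad x\in X.
\]
If $\Pi$ has $N<\infty$ elements, Proposition~\ref{P:sum} gives $S_N=I$.
Otherwise it gives $S_n\to I$ pointwise, and so $S_n\cX\to\cX$ by
Lemma~\ref{L:pointwise}. In both cases $\cX=\bigboxplus_kP_k\cX$.

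For uniqueness, suppose that $\cX=\bigboxplus_k\cX_k$ with every $\cX_k$
irreducible. We may regard the points of $X$, including $o$, as sequences
with $k$th coordinate in $X_k$. This is the definition if the sum is
finite, and it is Lemma~\ref{L:product} if the sum is infinite. Let $Q_k$
replace every coordinate but the $k$th by that of $o$, and let $\bar Q_k$
replace only the $k$th. These maps satisfy (P1)--(P3), and
$Q_k\cX=\cX_k$. So the $Q_k$ are distinct elements of $\Pi$. Any further
$P\in\Pi$ would satisfy $Q_kP=O$ for all $k$ by Lemma~\ref{L:atoms}(a).
Every $Px$ would then have the same coordinates as $o$, contrary to
$P\cX\ne\cE$. Hence $(Q_k)$ lists $\Pi$.
\end{proof}

We also recover the accompanying results of \cite{EM17}. Part (a) below
says that the factors in Theorem~\ref{T:main} are prime.

\begin{corollary}
\begin{itemize}
\item[a)] If $\cY$ is irreducible and $\cY\le\bigboxplus_k\cX_k$, where
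the sum is finite or convergent, then $\cY\le\cX_k$ for some $k$.
\item[b)] If $\cX\boxplus\cY=\cX\boxplus\cZ$, then $\cY=\cZ$.
\item[c)] A nontrivial space is a sum of $n$ equal terms for only
finitely many $n$. In particular, it is not infinitely divisible.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), put $\cX:=\bigboxplus_k\cX_k$, choose $P\in\Pi$ with $P\cX=\cY$,
and define $Q_k$ as in the last proof. Some $k$ has $Q_kP\ne O$, and then
$PQ_k=Q_kP=P$ by Lemma~\ref{L:atoms}(a). Lemmas~\ref{L:split}
and~\ref{L:commute} now give $P\cX\le Q_k\cX=\cX_k$.

Every listing of $\Pi$ gives a factorization, so a space is determined by
the multiplicities of its irreducible factors. Interlacing factorizations
of two spaces gives a factorization of their sum: apply
Lemma~\ref{L:pointwise} to products of the maps $S_n$ for the two spaces.
The multiplicities therefore add under $\boxplus$. Since they are finite,
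(b) follows. In (c), $n$ must divide every multiplicity, and at least one
of these is nonzero.
\end{proof}

\section{Gromov--Prohorov limits}
\label{S:metric}

The distance $\dgpr(\cY,\cZ)$ is the infimum, over isometric embeddings
of $Y$ and $Z$ in a common metric space, of the Prohorov distance between
the images of $\mu_Y$ and $\mu_Z$. We use two facts from \cite{GPW09}.
First, $\dgpr$ is a metric on $\bM$, so limits are unique up to
isomorphism. Second, if $\cY_n\to\cY$, then the distribution of $r_{Y_n}$
under $\mu_{Y_n}^{\otimes2}$ converges weakly to that of $r_Y$ under
$\mu_Y^{\otimes2}$. This is a special case of the easy direction of
\cite[Theorem~5]{GPW09}.

\begin{lemma}
\label{L:pointwise}
Let $\cX=(X,r,\mu)$ be a metric measure space, and let $S_n:X\to X$ be
continuous maps with closed ranges that converge pointwise to the
identity. Then $(S_nX,r,\mu\circ S_n^{-1})\to\cX$ in $\bM$.
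\end{lemma}

\begin{proof}
By bounded convergence, $\mu\circ S_n^{-1}\to\mu$ weakly. As $X$ is
separable, the convergence also holds in the Prohorov metric of $X$.
\end{proof}

\begin{lemma}
\label{L:product}
Suppose that $\bigboxplus_{k=1}^n\cX_k\to\cX$, where
$\cX_k=(X_k,r_k,\mu_k)$. On $\prod_kX_k$ put
$\rho(v,w):=\sum_kr_k(v_k,w_k)$ and $\nu:=\bigotimes_k\mu_k$. There is a
sequence $u$ such that $W:=\{v:\rho(u,v)<\infty\}$ has $\nu$-measure one
and $\cW:=(W,\rho,\nu)$ is a metric measure space isomorphic to $\cX$.
\end{lemma}

\begin{proof}
Under $\nu^{\otimes2}$, the increasing partial sums of $\rho$ converge in
distribution to a finite random variable, by the second fact above. Hence
$\rho<\infty$ almost surely, and Fubini's theorem provides $u$ with
$\nu(W)=1$.

The space $(W,\rho)$ is complete, since a Cauchy sequence converges in
each coordinate and then in $\rho$ by Fatou's lemma. The maps
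\[
S_nv:=(v_1,\dots,v_n,u_{n+1},u_{n+2},\dots)
\]
have closed separable ranges and converge pointwise on $W$ to the
identity, so $W$ is separable. Its balls, and hence its Borel sets, are
measurable for the product $\sigma$-field.

To see that $\nu$ has full support, fix $w\in W$ and $\epsilon>0$. For
large $n$ the event $\{v:\sum_{k>n}r_k(w_k,v_k)<\epsilon\}$ has positive
probability, because $\rho(w,v)<\infty$ almost surely. The event
$\{v:\sum_{k\le n}r_k(w_k,v_k)<\epsilon\}$ is independent of it and also
has positive probability. So the ball of radius $2\epsilon$ about $w$ has
positive measure.

Thus $\cW$ is a metric measure space. Lemma~\ref{L:pointwise} gives
$\bigboxplus_{k=1}^n\cX_k\to\cW$, and so $\cW=\cX$.
\end{proof}

\end{document}
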